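\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ncrk}{\mathrm{ncrk}}
\newcommand{\tp}{^{\mathrm{T}}}

\title{Short plateaus on the way to the non-commutative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
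\maketitle

\begin{abstract}
The non-commutative rank of a space of $n\times n$ matrices can be approached
from below by enlarging a blow-up or by enlarging a subspace. We show that
neither process can stall for long. Over any fixed infinite field, if the
scaled rank of a blow-up is less than the non-commutative rank, then it
increases when the blow-up parameter is multiplied by
$(\log n)^{O(\log\log n)}$. Past this size, along powers of a suitable prime,
a factor $O(\log^2 n)$ is enough. The corresponding factor in the algorithm of
Ivanyos, Qiao and Subrahmanyam is linear in the rank. We deduce that spaces
with a bounded gap between the two ranks need only blow-ups of size
$n^{o(1)}$, and we obtain a similar bound for separating semi-invariants. We
also show that every matrix space has a subspace of dimension
$O(n^{2/3}\log^{4/3}n)$ with the same non-commutative rank.
\end{abstract}

\section{Introduction}\label{sec:intro}

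This paper continues the study of blow-ups of matrix spaces in
\cite{IQS1,DM,IQS2}. We first recall the problem and the relevant earlier
work. Readers who know these papers may go directly to
Section~\ref{sec:progress}.

Throughout, $\F$ is an infinite field, $M(n,\F)$ is the space of $n\times n$
matrices over $\F$, and logarithms are to base $2$. The \emph{commutative
rank} $\rk(\cB)$ of a matrix space $\cB=\langle B_1,\dots,B_m\rangle\le
M(n,\F)$ is the largest rank of its members. Computing it is Edmonds' problem.
The \emph{non-commutative rank} $\ncrk(\cB)$ is the rank of $\sum_iB_ix_i$
over the free skew field. We call $\ncrk(\cB)-\rk(\cB)$ the \emph{gap} of
$\cB$. Three other descriptions of the non-commutative rank will be used; see
\cite{FR,IQS1}.

\paragraph{Shrunk subspaces:}
For $U\le\F^n$ put $\cB U=\sum_iB_iU$. Then
$n-\ncrk(\cB)=\max_U(\dim U-\dim\cB U)$.

\paragraph{Blow-ups:}
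The $d$th blow-up is $\cB^{[d]}=\cB\otimes M(d,\F)$, and its \emph{scaled
rank} is
\[
r_d=r_d(\cB)=\rk(\cB^{[d]})/d .
\]
Direct sums show that $r_{de}\ge r_d$, and one has $\ncrk(\cB)=\max_dr_d$.

\paragraph{Matrix semi-invariants:}
Let $R(n,m)$ be the invariant ring of the left-right action of
$\mathrm{SL}_n\times\mathrm{SL}_n$ on $m$-tuples $B=(B_1,\dots,B_m)$. Its
component of degree $nd$ is spanned by the functions
\[
B\mapsto\delta^{(d)}_B(X):=\det\Big(\sum_iB_i\otimes X_i\Big),
\qquad X\in M(d,\F)^m .
\]
The tuple $B$ lies in the null cone exactly when its span has non-commutative
rank less than $n$.

\subsection{The rank increment in \cite{IQS1,IQS2}}

The algorithm of Ivanyos, Qiao and Subrahmanyam raises the scaled rank one
unit at a time. Its main step shows that
\begin{equation}\label{eq:iqs}
r_d=r<\ncrk(\cB)\quad\Longrightarrow\quad r_{(r+1)d}>r .
\end{equation}
It finds an augmenting sequence of at most $r+1$ matrices and reserves a
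separate copy of the current blow-up for each of them. The regularity lemma
then rounds the rank up. A reduction step, which is the new ingredient of
\cite{IQS2}, brings the blow-up parameter back to $O(r)$.

Thus \eqref{eq:iqs} bounds the length of a plateau of the function $d\mapsto
r_d$. Its factor comes from the length of the augmenting sequence, which can
be of order $n$ even when the gap is $1$. We ask whether long augmenting
sequences really force large blow-ups, and whether they really force the use
of many different matrices of $\cB$.

\subsection{Progress on the blow-up parameter, and the new results}
\label{sec:progress}

The non-commutative rank is computable in deterministic polynomial time
\cite{GGOW,IQS2,HH}. Derksen and Makam \cite{DM} proved that, for $n\ge2$,
full non-commutative rank is attained at every $d\ge n-1$. They also gave
spaces that require $d$ of order $\sqrt n$. Iwamasa \cite{Iwa} recently
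bounded the blow-up parameter by the largest rank of the generating matrices.

A basic source of spaces with gap $1$ is a non-commutative branching program.
A nonzero polynomial of degree $D$ does not vanish on matrices of size larger
than $D/2$, and for sparse polynomials a size logarithmic in the number of
monomials suffices \cite{AJMR}. For branching programs there are now explicit
non-vanishing points of polynomial size in characteristic zero
\cite{BLM,Lu}. Bogdanov and Wee \cite{BW} conjectured that identities of
$d\times d$ matrices need branching programs of size exponential in $d$. That
would make logarithmic size sufficient.

To state our results, let $p$ be the characteristic of $\F$ if it is positive,
and let $p=2$ in characteristic zero. For $n\ge4$ put
\[
\kappa(n)=\text{the least power of $p$ that is at least }20\log^2n,
\qquad
q(n)=\kappa(n)^{\lceil\log\log n\rceil+1}.
\]
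For a fixed field, $\kappa(n)=O(\log^2n)$ and
$q(n)=(\log n)^{O(\log\log n)}$.

\begin{theorem}\label{thm:main}
Let $\cB\le M(n,\F)$, and put $K=\kappa((n+1)^2)$ and $Q=q((n+1)^2)$.
Suppose that $r_d<\ncrk(\cB)$.
\begin{enumerate}
\item[(1)] We have $r_{Qd}\ge r_d+1$.
\item[(2)] If $d$ is a power of $p$ and $d\ge Q$, then $r_{Kd}\ge r_d+1$.
\end{enumerate}
In particular, a space with gap $g\ge1$ attains its non-commutative rank on
the blow-up with parameter $QK^{g-1}$.
\end{theorem}

So the blow-up parameter is $n^{o(1)}$ whenever $g=o(\log n/\log\log n)$. The
same factors measure the cost of passing from a semi-invariant that does not
vanish at a tuple to semi-invariants that determine the tuple's point in the
quotient.

\begin{corollary}\label{cor:sep}
Let $\F$ be algebraically closed of characteristic zero, and let $A,B\in
M(n,\F)^m$ with $\delta_A^{(d)}\ne0$. Put $N=d\,q(4n^4)$. If $d\ge q(4n^4)$ is
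a power of $2$, one may take $N=d\,\kappa(4n^4)$ instead. If $\delta_B^{(N)}$
is a nonzero scalar multiple of $\delta_A^{(N)}$, then $A$ and $B$ define the
same point of $\mathrm{Proj}\,R(n,m)$.
\end{corollary}

For example, the points given by tuples whose span contains a nonsingular
matrix are distinguished by the semi-invariants of a single degree
$n^{1+o(1)}$.

When a subspace is enlarged instead of a blow-up, plateaus have
polylogarithmic length in the additive sense. This gives a sublinear bound for
all spaces, with constants that do not depend on the field.

\begin{theorem}\label{thm:few}
Let $n\ge2$, and let $\cB\le M(n,\F)$ have gap $g$. Then $\cB$ has a subspace
with the same non-commutative rank and of dimension
\[
O\big(\min\{1+g\log^2n,\ n^{2/3}\log^{4/3}n\}\big).
\]
\end{theorem}

Consequently, for every $m$, the null cone of $R(n,m)$ is defined by the
polarizations of the semi-invariants of $O(n^{2/3}\log^{4/3}n)$ matrices.

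\begin{remark}\label{rem:limits}
\begin{enumerate}
\item[(a)] The factor $Q$ cannot be replaced by $\frac12\log(n-1)$. The
standard polynomial of degree $2e$ has a branching program with $4^e$ nodes,
so it equals $\alpha\tp(I-\sum_iA_ix_i)^{-1}\beta$ with strictly upper
triangular $A_i$ of size $4^e$. Consider the space of size $n=4^e+1$ given by
\[
\begin{pmatrix}x_0I-\sum_iA_ix_i&x_0\beta\\ x_0\alpha\tp&0\end{pmatrix}.
\]
It has full non-commutative rank, but $r_d=n-1$ for $d\le e$ by the
Amitsur--Levitzki theorem.
\item[(b)] These results stop short of determining the blow-up parameter. We
do not reach a polylogarithmic factor in Theorem~\ref{thm:main}(1), and for
spaces with a large gap we do not improve the linear bounds of
\cite{DM,IQS2}. In positive characteristic $K$ and $Q$ depend on $p$. The
results are existence statements: random choices find the witnesses, but we
give no deterministic construction. We do not know whether the exponent $2/3$
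in Theorem~\ref{thm:few} is optimal.
\end{enumerate}
\end{remark}

\paragraph{Techniques.}
Cut a long augmenting sequence into short segments. One blow-up is needed to
traverse the segments and another to join them. The obvious construction
tensors the two, so their sizes multiply. We make them share a single space.
When $d$ is a power of $p$, generic $d\times d$ matrices lie in an algebra in
which the leading term of every element, for a suitable valuation, is a
\emph{scalar} matrix. To leading order the segments then commute with the
matrices that join them. The algebras involved are classical: the Weyl algebra
in characteristic $p$ \cite{Rev}, and quaternion algebras at the prime $2$.

Leading terms may cancel if all segments use the same generic point. We show
that $O(\log^2n)$ independent points prevent this. That argument combines the
set-pair method of Bollob\'as \cite{Bol} with a halving scheme of the kind
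used for read-once branching programs in \cite{FSS}. Hence a polylogarithmic
factor squares the length that can be handled. The same lemma, together with a
potential function built from shrunk subspaces, gives Theorem~\ref{thm:few}.

\paragraph{Organization.}
Section~\ref{sec:prep} contains preparations on rational functions and the
lemma on identifying variables. Section~\ref{sec:scalar} constructs the
algebras with scalar leading terms, and Section~\ref{sec:transfer} uses them
to prove a transfer lemma. Theorem~\ref{thm:main} and Corollary~\ref{cor:sep}
are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:few} in
Section~\ref{sec:few}.

\section{Preparations}\label{sec:prep}

We use the following known results. For index sets $I,J\subseteq[n]$, the
$I\times J$ \emph{window} of a matrix in $\cB^{[d]}$ consists of its $d\times
d$ blocks with indices in $I\times J$.

\begin{fact}[{Regularity, \cite[Lemma 4.1]{IQS2}}]\label{fact:reg}
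The number $r_d$ is an integer, and some matrix in $\cB^{[d]}$ has a
nonsingular window with $|I|=|J|=r_d$.
\end{fact}

\begin{fact}[\cite{FR}]\label{fact:half}
For every matrix space, square or rectangular, $\ncrk(\cB)\le2\,\rk(\cB)$.
\end{fact}

\paragraph{Realizations.}
A \emph{realization} $\varphi=\alpha\tp L^{-1}\beta$ of size $n$ consists of
vectors $\alpha,\beta\in\F^n$ and a pencil $L=L_0+\sum_{i=1}^mL_ix_i$ of
$n\times n$ matrices. A point $X\in M(d,\F)^m$ is \emph{regular} if
$L(X)=L_0\otimes I+\sum_iL_i\otimes X_i$ is invertible. In that case we put
\[
R(X)=L(X)^{-1},\qquad
\varphi(X)=(\alpha\tp\otimes I)R(X)(\beta\otimes I).
\]
We say that $\varphi$ is \emph{visible at size $d$} if $\varphi(X)\ne0$ for
some regular $X$ of size $d$, and \emph{nonzero} if it is visible at some
size. Since $\F$ is infinite, allowing $X$ over an extension field changes
neither notion. If $\varphi$ is visible at size $d$ and has a regular point of
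size $e$, then it is visible at size $d+e$.

The matrix $R(X)$ has \emph{blocks} $R_{ab}(X)\in M(d,\F)$ and \emph{slices}
$R^{ef}(X)\in M(n,\F)$, defined by
$R(X)=\sum E_{ab}\otimes R_{ab}(X)=\sum R^{ef}(X)\otimes E_{ef}$. For
$\bi=(i_1,\dots,i_k)\in[m]^k$ and regular points $X^0,\dots,X^k$ of size $d$,
let $T_\bi(X^0,\dots,X^k)\in M(d,\F)^{\otimes(k+1)}$ be the tensor with
entries
\begin{equation}\label{eq:T}
\alpha\tp R^{e_0f_0}(X^0)\,L_{i_1}\,R^{e_1f_1}(X^1)\cdots
L_{i_k}\,R^{e_kf_k}(X^k)\,\beta .
\end{equation}

These tensors are the Taylor coefficients of $\varphi$. Write
$(P_0\otimes\dots\otimes P_k)[Y_1,\dots,Y_k]=P_0Y_1P_1\cdots Y_kP_k$, extended
linearly. Let $X=X^1\oplus\dots\oplus X^h$ with regular summands of size $d$,
and let $Z$ be an $m$-tuple of matrices with $d\times d$ blocks $Z_i^{ab}$,
$a,b\in[h]$. Expanding the inverse as a geometric series shows that the
coefficient of $s^k$ in block $(a,b)$ of $\varphi(X+sZ)$ is
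\begin{equation}\label{eq:taylor}
(-1)^k\sum_{\bi\in[m]^k}\ \sum_{\substack{c_0,\dots,c_k\in[h]\\ c_0=a,\ c_k=b}}
T_\bi(X^{c_0},\dots,X^{c_k})
\big[Z_{i_1}^{c_0c_1},\dots,Z_{i_k}^{c_{k-1}c_k}\big].
\end{equation}
If this is nonzero, then $\varphi$ is visible at size $hd$.

The next lemma is the augmenting sequence argument of \cite{IQS1}, written for
realizations.

\begin{lemma}\label{lem:order}
Let $\varphi$ have size $n$, and let $X$ be a regular point of size $d$.
\begin{enumerate}
\item[(1)] If $T_\bi(X,\dots,X)\ne0$ for some $\bi$ of length $k$, then
$\varphi$ is visible at size $(k+1)d$.
\item[(2)] If $\varphi$ is nonzero, then such an $\bi$ exists with $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a nonzero entry \eqref{eq:T}. Take $k+1$ copies of $X$, numbered from
$0$ to $k$. Put $Z_{i_j}^{j-1,j}=E_{f_{j-1}e_j}$ and let all other blocks be
zero. For $(a,b)=(0,k)$, the $(e_0,f_k)$ entry of \eqref{eq:taylor} is the
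chosen entry, up to sign.

(2) Let $\cS$ be the span of the slices of $R(X)$, and let $\cL=\langle
L_1,\dots,L_m\rangle$. Put $V_0=\cS\beta$ and $V_{j+1}=V_j+\cS\cL V_j$. Since
$V_0\ne0$, this sequence is constant from $V:=V_{n-1}$ on. Suppose that all
the tensors with $k<n$ vanish, so that $\alpha\tp V=0$.

The matrix $R(X)$ maps $(\F\beta+\cL V)\otimes\F^d$ into $V\otimes\F^d$. It
also maps $L_0V\otimes\F^d$ there, because $R(X)(L_0\otimes
I)=I-\sum_iR(X)(L_i\otimes X_i)$. Hence $V'=\F\beta+\cL V+L_0V$ has dimension
at most $\dim V$. For any regular point $Y$, of size $e$ say, $L(Y)$ maps
$V\otimes\F^e$ injectively into $V'\otimes\F^e$, and therefore onto it. So
$R(Y)$ maps $\beta\otimes\F^e$ into $V\otimes\F^e$, and $\varphi(Y)=0$. This
is a contradiction.
\end{proof}

\paragraph{From matrix spaces to realizations.}
Let $B_1,\dots,B_m$ span $\cB$ and put $B(x)=\sum_iB_ix_i$. For $|I|=|J|=r$,
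$a\notin I$ and $b\notin J$, let $\varphi_{ab}$ be the upper right entry of
the inverse of the pencil
\begin{equation}\label{eq:schur}
\begin{pmatrix}
1&B(x)_{aJ}&B(x)_{ab}\\ 0&B(x)_{IJ}&B(x)_{Ib}\\ 0&0&1
\end{pmatrix}.
\end{equation}
This is a realization of size $r+2\le n+1$. Its regular points are those at
which the $I\times J$ window is nonsingular. Up to sign, the $\varphi_{ab}$
are the blocks of the Schur complement of that window.

\begin{lemma}\label{lem:schur}
If some $\varphi_{ab}$ is visible at size $e$, then $r_e\ge r+1$. If the
window is nonsingular at some point and $r<\ncrk(\cB)$, then some
$\varphi_{ab}$ is nonzero.
\end{lemma}

\begin{proof}
At a regular point of size $e$, the rank of $B(X)$ is $re$ plus the rank of
the Schur complement. With Fact~\ref{fact:reg} this gives the first claim. For
the second, let the window be nonsingular at size $d$, and choose $e$ with
$r_e>r$. A general point of size $de$ is regular and has rank greater than
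$rde$.
\end{proof}

\paragraph{Homogeneous polynomials.}
Let $f$ be a homogeneous non-commutative polynomial of degree $D$, and write
$f[u]$ for the coefficient of a word $u$. The \emph{width} of $f$ is the
largest, over $j$, of the ranks of the matrices
$(f[uv])_{|u|=j,\,|v|=D-j}$. By Nisan's theorem \cite{Nis}, a polynomial of
width $w$ has a realization of size at most $(D+1)w$ with $L=I-\sum_iA_ix_i$
and strictly upper triangular $A_i$. All points are then regular, and
\begin{equation}\label{eq:Tpoly}
T_\bi(X^0,\dots,X^k)=(-1)^k\sum_{u_0,\dots,u_k}
f[u_0x_{i_1}u_1\cdots x_{i_k}u_k]\ u_0(X^0)\otimes\dots\otimes u_k(X^k).
\end{equation}

\paragraph{Identifying variables.}
Let $\sigma_1,\dots,\sigma_k$ be disjoint tuples of commuting variables, all
of the same length. We say that a polynomial $\tau(\sigma_1,\dots,\sigma_k)$
has \emph{cut rank} at most $w$ if, for every $j$, it is a sum of at most $w$
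products of a polynomial in $\sigma_1,\dots,\sigma_j$ and a polynomial in
$\sigma_{j+1},\dots,\sigma_k$.

\begin{lemma}\label{lem:colour}
Let $\tau\ne0$ have cut rank at most $w$, over any field. Then there is a map
$c:[k]\to[h]$ with $h\le\min\{k,\ 1+\lceil\log k\rceil\log w\}$ such that
$\tau(\sigma_{c(1)},\dots,\sigma_{c(k)})\ne0$.
\end{lemma}

\begin{proof}
Unused values of $c$ can be discarded, so only the second bound needs proof.
We use induction on $k$, the case $k=1$ being trivial. Put $j=\lceil
k/2\rceil$ and $h'=\lfloor1+(\lceil\log k\rceil-1)\log w\rfloor$.

Regard $\tau$ as a polynomial in the first $j$ tuples over the field generated
by the others. Its cut rank is at most $w$. By induction, we can replace these
tuples by tuples from a list $\rho_1,\dots,\rho_{h'}$ and keep $\tau$ nonzero.
Next, over the field generated by the $\rho_a$, replace the remaining tuples
by tuples from a second list $\rho'_1,\dots,\rho'_{h'}$. The result is a
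nonzero sum of at most $w$ products of a polynomial in $\rho$ and a polynomial
in $\rho'$.

Choose $S\subseteq[h']$ minimal such that this polynomial stays nonzero after
setting $\rho'_a=\rho_a$ for all $a\notin S$. Call the result
$G(\rho_S,\rho'_S)$, and treat the identified tuples as scalars. Then $G$ is
still a sum of at most $w$ products. By minimality, it vanishes when
$\rho_a=\rho'_a$ for any one $a\in S$.

Take new tuples of indeterminates $\theta_a^0,\theta_a^1$ for $a\in S$. For
$s,t\in\{0,1\}^S$, evaluate $G$ at $\rho_a=\theta_a^{s_a}$ and
$\rho'_a=\theta_a^{1-t_a}$. The value is zero if $s\ne t$ and nonzero if
$s=t$. The matrix of these values has rank at most $w$, so $2^{|S|}\le w$. We
have used at most $h'+|S|\le1+\lceil\log k\rceil\log w$ tuples.
\end{proof}

\section{Construction of generic matrices with scalar leading terms}
\label{sec:scalar}

We fix a field $\K\supseteq\F$ and a valuation ring $\cO$ of $\K$, with
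maximal ideal $\fm$, such that $\cO/\fm$ has characteristic $p$. In positive
characteristic we take $\K=\F(\epsilon)$ with the $\epsilon$-adic valuation.
In characteristic zero we take $\K=\F(\sqrt2)$ with any extension of the
$2$-adic valuation of $\mathbb{Q}$.

\begin{lemma}\label{lem:pair}
There are matrices $U,V\in M(p,\cO[u,v])$ with the following properties.
\begin{enumerate}
\item[(1)] $U\equiv uI$ and $V\equiv vI$ modulo $\fm$.
\item[(2)] $U^p=u^pI$, $V^p=v^pI$, and $VU\in\cO\,UV+\cO I$.
\item[(3)] At $u=v=1$, the matrices $U^iV^j$ with $0\le i,j<p$ form a basis of
$M(p,\K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero put
\[
U=u\begin{pmatrix}1&\sqrt2\\0&-1\end{pmatrix},\qquad
V=v\begin{pmatrix}-1&0\\ \sqrt2&1\end{pmatrix}.
\]
Then (1) holds because $\sqrt2\in\fm$. Multiplying out gives $U^2=u^2I$,
$V^2=v^2I$ and $VU=-UV$. At $u=v=1$ these are the relations of a quaternion
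algebra, which is simple of dimension $4$. This proves (3).

In characteristic $p$, let $N_1$ and $N_2$ be multiplication by $t$ and the
derivation $d/dt$ on $\F[t]/(t^p)$. Then $N_1^p=N_2^p=0$ and
$N_2N_1-N_1N_2=I$. Put $U=uI+\epsilon N_1$ and $V=vI+\epsilon N_2$. Then (1)
holds, and so does (2), with $VU=UV+\epsilon^2I$. The products $N_1^iN_2^j$
are linearly independent: apply a supposed relation to $t^j$, where $j$ is the
least exponent of $N_2$ that occurs in it. Finally, $U^iV^j$ equals
$\epsilon^{i+j}N_1^iN_2^j$ plus terms with smaller exponents, which gives (3).
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $d$ be a power of $p$. There are a tuple of variables $\sigma$ and, for
every monomial $\mu$ in $\sigma$, a matrix $[\mu]\in M(d,\cO[\sigma])$, such
that the following hold for the $\K$-span $W$ of these matrices.
\begin{enumerate}
\item[(1)] $[\mu]\equiv\mu I$ modulo $\fm$. In particular the $[\mu]$ form a
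basis of $W$.
\item[(2)] There is a tuple $X(\sigma)\in W^m$ that takes every point of
$M(d,\K)^m$ as a value.
\item[(3)] If a pencil $L$ over $\F$ has a regular point of size $d$, then
there is a nonzero $z\in\K[\sigma]$ such that all blocks of
$z\,L(X(\sigma))^{-1}$ lie in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=p^\ell$. Take $\ell$ copies $U_j,V_j$ of the pair in
Lemma~\ref{lem:pair}, in the variables $y=(u_1,v_1,\dots,u_\ell,v_\ell)$. For
$\gamma\in\{0,\dots,p-1\}^{2\ell}$ put
\[
H_\gamma=\bigotimes_{j=1}^{\ell}U_j^{\gamma_{2j-1}}V_j^{\gamma_{2j}} .
\]
Then $H_\gamma\equiv y^\gamma I$ modulo $\fm$. Introduce further variables
$\xi=(\xi_{i\gamma})$ and put $\sigma=(y,\xi)$. Let $C\subseteq\K[\sigma]$ be
the $\K$-subalgebra generated by $\xi$ and the $p$th powers of the variables
in $y$.

Every monomial $\mu$ is uniquely of the form $\nu y^\gamma$ with $\nu$ a
monomial in $C$. Put $[\mu]=\nu H_\gamma$. This gives the congruence in (1).
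Linear independence follows by dividing a supposed relation by a coefficient
of least valuation and reducing modulo $\fm$.

For (2), put $X_i(\sigma)=\sum_\gamma\xi_{i\gamma}H_\gamma$, and note that the
$H_\gamma$ form a basis of $M(d,\K)$ at $y=(1,\dots,1)$.

By Lemma~\ref{lem:pair}(2), $W=\sum_\gamma CH_\gamma$ is an algebra. Its span
$W'$ over the fraction field of $C$ is a finite-dimensional algebra over that
field. By (2), $L(X(\sigma))$ is invertible over $\K(\sigma)$. So it is not a
zero divisor in $M(n,W')$, where $n$ is the size of $L$, and its inverse lies
in $M(n,W')$. A common denominator $z\in C$ proves (3).
\end{proof}

\section{The transfer lemma}\label{sec:transfer}

Lemma~\ref{lem:order}(1) pays a factor $k+1$ for a nonzero tensor of order
$k$. The following lemma replaces this by a polylogarithmic factor, provided
that the \emph{same} size $d$ suffices for an auxiliary polynomial of degree
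$k$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\varphi$ be a realization of size $n$, and let $d$ be a power of $p$.
Suppose that $T_\bi(X^0,\dots,X^k)\ne0$ for some $\bi$ of length $k\ge1$ and
some regular points of size $d$. Then there is a nonzero homogeneous
polynomial $g$ of degree $k$ and width at most $n(k+1)$, over an infinite
field of characteristic $p$, with the following property. If $g$ is visible at
size $d$, then $\varphi$ is visible at size $Kd$ for every integer
$K\ge1+\lceil\log(k+1)\rceil\log n$.
\end{lemma}

\begin{proof}
Take $W$, $X(\sigma)$ and $z$ from Lemma~\ref{lem:scalar}, and let
$\sigma_0,\dots,\sigma_k$ be independent copies of $\sigma$. Expand each block
of $z\,R(X(\sigma))$ in the basis of $W$ and substitute into \eqref{eq:T}. For
each $\bi\in[m]^k$ this gives a finite sum
\begin{equation}\label{eq:expand}
\prod_{j=0}^kz(\sigma_j)\cdot T_\bi(X(\sigma_0),\dots,X(\sigma_k))
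=\sum_{\mu_0,\dots,\mu_k}t(\mu_0,i_1,\mu_1,\dots,i_k,\mu_k)\,
\bigotimes_{j=0}^k[\mu_j](\sigma_j)
\end{equation}
with coefficients in $\K$. By the hypothesis and Lemma~\ref{lem:scalar}(2),
the array $t$ is nonzero. For $j<k$, view it as a matrix whose rows are
indexed by $(\mu_0,i_1,\dots,i_j,\mu_j)$ and whose columns are indexed by the
remaining arguments. This matrix has rank at most $n$, because \eqref{eq:T}
splits before $L_{i_{j+1}}$ into a row and a column of length $n$.

Let $t_*$ be an entry of $t$ of least valuation, and let $\bar t$ be the
reduction of $t/t_*$ modulo $\fm$. Then $\bar t\ne0$. The rank bounds also
hold for $\bar t$, since they express the vanishing of minors. Put
\[
\tau_\bi(\sigma_0,\dots,\sigma_k)=\sum_{\mu_0,\dots,\mu_k}
\bar t(\mu_0,i_1,\dots,i_k,\mu_k)\prod_{j=0}^k\mu_j(\sigma_j).
\]
Some $\tau_\bi$ is nonzero, and it has cut rank at most $n$. By
Lemma~\ref{lem:colour}, there are $h\le\min\{k+1,\,1+\lceil\log(k+1)\rceil\log
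n\}$, independent tuples $\rho_1,\dots,\rho_h$, and $c^*_0,\dots,c^*_k\in[h]$
such that $\tau_\bi(\rho_{c^*_0},\dots,\rho_{c^*_k})\ne0$.

Over the field $\E=(\cO/\fm)(\rho_1,\dots,\rho_h)$, and in non-commuting
variables $y_i^{ab}$, define
\[
g=\sum_{\bi\in[m]^k}\
\sum_{\substack{c_0,\dots,c_k\in[h]\\ c_0=c_0^*,\ c_k=c_k^*}}
\tau_\bi(\rho_{c_0},\dots,\rho_{c_k})\
y_{i_1}^{c_0c_1}\cdots y_{i_k}^{c_{k-1}c_k}.
\]
Distinct pairs $(\bi,c)$ give distinct words, so $g\ne0$. For $0<j<k$, the
coefficient matrix of $g$ at the cut after $j$ letters is block diagonal, with
one block for each value of $c_j$. Each block arises from the $j$th matrix of
$\bar t$ by taking linear combinations of rows and of columns. Hence the width
of $g$ is at most $nh\le n(k+1)$.

Now let $Y_i^{ab}$ be generic $d\times d$ matrices. In \eqref{eq:taylor} take
$X^a=X(\rho_a)$ and $Z_i^{ab}=z(\rho_b)Y_i^{ab}$, and consider block
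$(c_0^*,c_k^*)$. Multiply it by $(-1)^kz(\rho_{c_0^*})/t_*$. By
\eqref{eq:expand} the result is
\[
\sum_{\bi,\,c,\,\mu}\frac{t(\mu_0,i_1,\dots,i_k,\mu_k)}{t_*}\
[\mu_0](\rho_{c_0})\,Y_{i_1}^{c_0c_1}\,[\mu_1](\rho_{c_1})\cdots
Y_{i_k}^{c_{k-1}c_k}\,[\mu_k](\rho_{c_k}).
\]
Its entries are polynomials with coefficients in $\cO$. By
Lemma~\ref{lem:scalar}(1), its reduction modulo $\fm$ is $g(Y)$. If $g$ is
visible at size $d$, then $g(Y)\ne0$. Hence \eqref{eq:taylor} is nonzero, and
$\varphi$ is visible at size $hd$. Adding $K-h$ regular summands of size $d$
completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In Section~\ref{sec:poly} we apply the transfer lemma recursively to
polynomials. In Section~\ref{sec:incr} we pass to realizations and matrix
spaces, and in Section~\ref{sec:sep} to semi-invariants.

\subsection{Squaring the degree}\label{sec:poly}

\begin{lemma}\label{lem:segments}
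Let $b\ge2$. Suppose that every nonzero homogeneous polynomial over $\F$ of
degree at most $b$ and width at most $w$ is visible at size $d$. Let $f\ne0$
be homogeneous of degree $D$ and width at most $w$, and put $k=\lfloor
D/b\rfloor$. Then $T_\bi(X^0,\dots,X^k)\ne0$ for some $\bi$ of length $k$ and
some points of size $d$.
\end{lemma}

\begin{proof}
Choose a word occurring in $f$, and let $\bi$ record its letters in positions
$b,2b,\dots,kb$. These positions cut a word of length $D$ into $k+1$ segments,
of lengths $b_0,\dots,b_k<b$. The tensor
\[
f_\bi=\sum_{|u_j|=b_j}f[u_0x_{i_1}u_1\cdots x_{i_k}u_k]\
u_0\otimes\dots\otimes u_k
\]
is nonzero. Choose linear functionals $\lambda_j$ on its factors with
$(\lambda_0\otimes\dots\otimes\lambda_k)(f_\bi)\ne0$.

Applying all these functionals except $\lambda_j$ leaves a nonzero homogeneous
polynomial of degree $b_j$. Its coefficient matrices arise from those of $f$
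by taking combinations of rows and of columns, so its width is at most $w$. We
may therefore replace $\lambda_j$ by a matrix entry of the evaluation at a
point of size $d$, and the total value stays nonzero. Do this for
$j=0,\dots,k$ in turn. It follows that the component of \eqref{eq:Tpoly} of
multidegree $(b_0,\dots,b_k)$ is a nonzero polynomial map. Hence so is
$T_\bi$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $n\ge4$. Every nonzero homogeneous polynomial of degree at most $n$ and
width at most $n$ is visible at size $q(n)$, and hence at every larger size.
\end{proposition}

\begin{proof}
Put $t=\lceil\log\log n\rceil$, $\kappa=\kappa(n)$ and $D_s=2^{2^s}$. Then
$D_{t-1}<n\le D_t<n^2$. Define $w_t=n$ and $w_{s-1}=w_sD_s^3$. Since
$D_1\cdots D_t<D_t^2<n^4$, all the $w_s$ are at most $n^{13}$.

We prove the following statement by induction on $s\le t$, simultaneously over
$\F$ and over all infinite fields of characteristic $p$: a nonzero homogeneous
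polynomial $f$ of degree $D\le D_s$ and width at most $w_s$ is visible at size
$\kappa^{s+1}$.

For $s=0$ we have $D\le2$. By Lemma~\ref{lem:order}(1), applied at the scalar
point $0$, $f$ is visible at size $D+1\le\kappa$.

Let $s\ge1$, and put $b=D_{s-1}$ and $d=\kappa^s$. If $D\le b$, the induction
hypothesis applies directly. Otherwise $k=\lfloor D/b\rfloor$ lies between $1$
and $b$. By the induction hypothesis and Lemma~\ref{lem:segments}, some
$T_\bi$ with $\bi$ of length $k$ is nonzero at size $d$. The polynomial $f$
has a realization of size $\nu\le(D_s+1)w_s$. Lemma~\ref{lem:transfer} gives a
polynomial $g$ of degree $k\le D_{s-1}$ and width at most
\[
\nu(k+1)\le(D_s+1)D_s\,w_s\le w_{s-1}.
\]
By the induction hypothesis again, $g$ is visible at size $d$. Finally,
$k+1\le n$ and $\nu\le n^{13}$, so
\[
1+\lceil\log(k+1)\rceil\log\nu\le1+13\lceil\log n\rceil\log n
\le20\log^2n\le\kappa .
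\]
Thus $f$ is visible at size $\kappa d$. The case $s=t$ is the proposition.
\end{proof}

\subsection{Incrementing the scaled rank}\label{sec:incr}

\begin{theorem}\label{thm:rational}
Let $\varphi$ be a nonzero realization of size at most $n$, where $n\ge2$,
with a regular point of size $d$.
\begin{enumerate}
\item[(1)] It is visible at size $d\,q(n^2)$.
\item[(2)] If $d\ge q(n^2)$ is a power of $p$, it is visible at size
$d\,\kappa(n^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be regular of size $d$. By Lemma~\ref{lem:order}(2),
$T_\bi(X,\dots,X)\ne0$ for some $\bi$ of length $k<n$. If $k=0$, then
$\varphi(X)\ne0$ and both claims hold. Assume that $k\ge1$.

For (2), apply Lemma~\ref{lem:transfer}. The polynomial $g$ has degree less
than $n$ and width at most $n^2$. By Proposition~\ref{prop:poly} it is visible
at size $d$. Moreover $1+\lceil\log n\rceil\log n\le\kappa(n^2)$.

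For (1), fix a nonzero entry \eqref{eq:T}. Introduce one non-commuting
variable $y_{ife}$ for each distinct triple $(i,f,e)$ among the
$(i_j,f_{j-1},e_j)$, $1\le j\le k$. Given matrices $Y_{ife}$ of size $q(n^2)$,
evaluate $\varphi$ at the point with coordinates
\[
X_i\otimes I+s\sum_{f,e}E_{fe}\otimes Y_{ife}.
\]
The coefficient of $s^k$ in block $(e_0,f_k)$ is $(-1)^kg(Y)$, where $g$ is
homogeneous of degree $k$. The coefficient in $g$ of the word
$y_{i'_1f'_0e'_1}\cdots y_{i'_kf'_{k-1}e'_k}$ is
\[
\alpha\tp R^{e_0f'_0}(X)\,L_{i'_1}\,R^{e'_1f'_1}(X)\cdots
L_{i'_k}\,R^{e'_kf_k}(X)\,\beta .
\]
The chosen entry is one of these coefficients, so $g\ne0$. In each coefficient
matrix of $g$, the columns whose words begin with a given variable have rank
at most $n$. There are at most $k$ variables, so the width of $g$ is at most
$n^2$. By Proposition~\ref{prop:poly} we can choose $Y$ with $g(Y)\ne0$.
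\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=r_d$. By Fact~\ref{fact:reg}, some window with $|I|=|J|=r$ is
nonsingular at a point of size $d$. By Lemma~\ref{lem:schur}, some
$\varphi_{ab}$ is nonzero, and its size is at most $n+1$.
Theorem~\ref{thm:rational} shows that it is visible at size $Qd$, and at size
$Kd$ under the hypothesis of (2). Lemma~\ref{lem:schur} now gives (1) and (2).

For the last assertion, apply (1) with $d=1$. Since $Q$ and $K$ are powers of
$p$, we can then apply (2) repeatedly. After at most $g-1$ applications the
scaled rank equals $\ncrk(\cB)$, and it keeps this value on all multiples.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:sep}: separating semi-invariants}
\label{sec:sep}

Choose $X$ of size $d$ with $\delta_A^{(d)}(X)\ne0$. Evaluating the hypothesis
at a direct sum of copies of $X$ shows that $\delta_B^{(d)}(X)\ne0$ too. Let
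$R^A$ and $R^B$ be the inverses of the pencils $\sum_iA_ix_i$ and
$\sum_iB_ix_i$, and put
\[
\varphi_i=\sum_{a,b}\Big((A_i)_{ba}R^A_{ab}-(B_i)_{ba}R^B_{ab}\Big).
\]
Using $n$ copies of each pencil, we obtain a realization of $\varphi_i$ of
size $2n^2$. Its regular points are those at which both pencils are
invertible.

At a regular point $Y$ of size $e$, vary the $i$th matrix in a direction $Z$.
The logarithmic derivative of $\delta_A^{(e)}/\delta_B^{(e)}$ in this
direction is $\mathrm{tr}(\varphi_i(Y)Z)$. By hypothesis, no $\varphi_i$ is
visible at size $N$. By Theorem~\ref{thm:rational}, every $\varphi_i$ is zero.

As the characteristic is zero, $\delta_B^{(jd)}=c_j\delta_A^{(jd)}$ for all
$j\ge1$, with nonzero constants $c_j$. Direct sums of copies of $X$ give
$c_j=c_1^j$. Multiplying $B$ by a scalar, we may assume that $c_1=1$. Then all
semi-invariants of degree divisible by $nd$ agree at $A$ and $B$, and they do
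not all vanish in positive degree. So $A$ and $B$ define the same point of
$\mathrm{Proj}\,R(n,m)$. \qed

\section{Reducing the number of matrices}\label{sec:few}

This section does not use Sections~\ref{sec:scalar}--\ref{sec:main}. We first
bound the length of a plateau.

\begin{lemma}\label{lem:add}
Let $\cA\le\cB\le M(n,\F)$ with $\ncrk(\cA)<\ncrk(\cB)$. Then the
non-commutative rank of $\cA$ can be increased by adjoining at most
$1+\lceil\log n\rceil\log(n+1)$ matrices of $\cB$.
\end{lemma}

\begin{proof}
Put $r=\ncrk(\cA)$, and extend a basis of $\cA$ to a basis $B_1,\dots,B_m$ of
$\cB$. By Fact~\ref{fact:reg}, some window with $|I|=|J|=r$ is nonsingular at
a point $X$ whose coordinates outside the basis of $\cA$ are zero. By
Lemma~\ref{lem:schur}, some $\varphi_{ab}$ is nonzero. Let $L$ be its pencil
\eqref{eq:schur}. We have $\varphi_{ab}(X)=0$, since $\ncrk(\cA)=r$. So
Lemma~\ref{lem:order}(2) gives $1\le k\le n$ and slices $S_0,\dots,S_k$ of
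$R(X)$ such that
\[
\tau(\sigma_1,\dots,\sigma_k)=
\alpha\tp S_0\,L'(\sigma_1)\,S_1\cdots L'(\sigma_k)\,S_k\,\beta\ne0 .
\]
Here each $\sigma_j$ is an $m$-tuple of variables, and $L'$ is the linear part
of $L$.

The cut rank of $\tau$ is at most $n+1$. Apply Lemma~\ref{lem:colour} and
specialize the variables. We obtain $s_1,\dots,s_h\in\F^m$, with $h$ within
the stated bound, and a map $c$ such that $\tau(s_{c(1)},\dots,s_{c(k)})\ne0$.
Let $\cA'$ be spanned by the basis of $\cA$ together with
$B(s_1),\dots,B(s_h)$.

Form \eqref{eq:schur} for this spanning tuple, with the same $I,J,a,b$. The
new variables have the coefficient matrices $L'(s_1),\dots,L'(s_h)$. Setting
them to zero, and keeping the coordinates of $X$ on $\cA$, gives a regular
point with the same slices as before. At this point
$\tau(s_{c(1)},\dots,s_{c(k)})$ is an entry \eqref{eq:T}. Lemmas
\ref{lem:order}(1) and \ref{lem:schur} now give $\ncrk(\cA')>r$.
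\end{proof}

Progress is faster while the deficit is large. To prove this we penalize the
dimension of a shrunk subspace, as in the principal partition of a submodular
function, and average over the penalty.

\begin{lemma}\label{lem:bulk}
Let $\cB\le M(n,\F)$ have non-commutative rank $n$. For every $k\ge1$, some
$k$ matrices of $\cB$ span a space of non-commutative rank at least
$n-10n/\sqrt k$.
\end{lemma}

\begin{proof}
For $\cA\le\cB$ and real $x\ge0$ define
\[
h_x(U)=(1-x)\dim U-\dim\cA U,\qquad
\Phi(x)=\max_Uh_x(U),\qquad
\Psi=\int_0^\infty\Phi(x)\,dx .
\]
The function $h_x$ is supermodular on subspaces. We have $\Phi\ge0$,
$\Phi(x)=0$ for $x\ge1$, and $\Psi\le n/2$. If $c=n-\ncrk(\cA)$, then
$\Phi(x)\ge c-xn$, so $\Psi\ge c^2/(2n)$.

We claim that adjoining one matrix lowers $\Psi$ by at least $\Psi^2/(48n)$.
This suffices. Indeed, as long as $\Psi$ is positive, $1/\Psi$ then grows by
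at least $1/(48n)$ in each step. After $k$ steps from $\cA=0$ we get
$\Psi\le48n/k$, and so $c^2\le96n^2/k$.

To prove the claim, assume that $\Psi>0$ and put $\eta=\Psi/(4n)\le1$. The
function $\Phi$ is piecewise linear with finitely many pieces. So we can
choose a piecewise constant maximizer $U(x)$, with finitely many values and
with $U(x)=0$ for $x>1$. For $x\ge\eta$ write $U_\pm=U(x\pm\eta)$, and
consider the maps $U_+\to\F^n/\cA U_-$ induced by $\cB$. Deleting rows and
columns from a nonsingular blow-up shows that this space of maps has
non-commutative rank at least
\[
\dim U_+-\dim\cA U_-\ \ge\ \Phi(x-\eta)-\dim U_-+\dim U_+\ =:\ \Delta(x).
\]
Only finitely many such spaces occur. By Fact~\ref{fact:half}, a single
general $B\in\cB$ induces a map of rank at least $\Delta(x)/2$ for every
$x\ge\eta$.

Put $\cA'=\cA+\F B$, and define $\Phi'$ and $\Psi'$ accordingly. Fix
$x\ge\eta$ and let $\rho=\Phi(x)-\Phi'(x)\ge0$. Let $U$ attain $\Phi'(x)$, and
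put
\[
e=\dim\cA'U-\dim\cA U,\qquad
a=\dim U_+-\dim(U\cap U_+),\qquad
b=\dim U-\dim(U\cap U_-).
\]
Then $h_x(U)=\Phi(x)-\rho+e$. The optimality of $U_+$ and $U_-$ gives
\[
h_x(U_+)-h_x(U\cap U_+)\ge\eta a,\qquad h_x(U_-)-h_x(U+U_-)\ge\eta b .
\]
By supermodularity, $h_x(U+U_+)\ge h_x(U)+\eta a$ and $h_x(U\cap U_-)\ge
h_x(U)+\eta b$. Both left sides are at most $\Phi(x)$, so $a,b\le\rho/\eta$.
Furthermore,
\[
\dim\cA U-\dim\cA(U\cap U_-)=(1-x)b+h_x(U\cap U_-)-h_x(U)\le b+\rho-e .
\]
Hence $\cA'U$ has dimension at most $b+\rho$ modulo $\cA U_-$. The map induced
by $B$ therefore has rank at most $a+b+\rho\le3\rho/\eta$. Comparing the two
rank bounds gives
\[
\Phi(x)-\Phi'(x)\ge\eta\,\Delta(x)/6\qquad(x\ge\eta).
\]
Since $\Phi\ge\Phi'$ everywhere, integration yields
\[
\Psi-\Psi'\ge\frac\eta6\Big(\Psi-\int_0^{2\eta}\dim U(x)\,dx\Big)
\ge\frac\eta6(\Psi-2\eta n)=\frac{\Psi^2}{48n}. \qedhere
\]
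\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $h=1+\lceil\log n\rceil\log(n+1)$. Start with one matrix of rank
$\rk(\cB)$ and apply Lemma~\ref{lem:add} at most $g$ times. This gives a
subspace of dimension at most $1+gh$.

For the second bound, let $r=\ncrk(\cB)\ge1$. By Fact~\ref{fact:reg}, the
restriction of $\cB$ to some $r$ rows and $r$ columns has non-commutative rank
$r$. Apply Lemma~\ref{lem:bulk} to this restriction and lift the resulting
matrices. We obtain $k$ matrices of $\cB$ whose span has non-commutative rank
at least $r-10r/\sqrt k$. Lemma~\ref{lem:add} removes the remaining deficit
with at most $10rh/\sqrt k$ further matrices. The choice
$k=\lceil(rh)^{2/3}\rceil$ gives a total of $O(n^{2/3}\log^{4/3}n)$.
\end{proof}

\end{document}
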